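\documentclass[tbtags]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}

\begin{document}
\sloppy

\title{Exact rates of convergence for the total external branch length of Beta-coalescents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $1<\alpha<2$ the normalized external length of a Beta$(2-\alpha,\alpha)$-coalescent with $n$ leaves is known to have a stable limit. We prove an Edgeworth expansion for its density. The total variation distance to the limit is asymptotic to an explicit multiple of $n^{1/\alpha-1}\log n$ for $\alpha\le 3/2$, and of $n^{1-2/\alpha}$ for $\alpha>3/2$. We also find the exact asymptotics of the Wasserstein distance, which has its transition at the golden ratio, and precise large deviations for the lower tail.
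\end{abstract}

\section{Introduction and main results}

In the $\Lambda$-coalescent of Pitman \cite{pi} and Sagitov \cite{sa}, any $k$ out of $x$ present lineages merge at rate $\int p^{k-2}(1-p)^{x-k}\Lambda(dp)$. Started from $n$ lineages, the process generates a tree with $n$ leaves. We write $\ell_n$ for the sum of the lengths of its \emph{external} branches, those adjacent to a leaf. In the infinite sites model $\ell_n$ governs the number of mutations seen exactly once in the sample. Throughout, $\Lambda$ is the Beta$(2-\alpha,\alpha)$-distribution with $1<\alpha<2$.

Let $S$ be the stable random variable with $\E e^{\lambda S}=e^{\lambda^\alpha}$ for $\operatorname{Re}\lambda\ge0$, and put
\[ Z_n=\frac{\ell_n-c_1n^{2-\alpha}}{c_1(2-\alpha)\,n^{\frac1\alpha+1-\alpha}}\ ,\qquad c_1=\alpha(\alpha-1)\Gamma(\alpha)\ . \]
In this normalization the main theorem of Kersting, Stanciu and Wakolbinger \cite{ksw} reads
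\begin{align}\label{old} Z_n\stackrel d\to S\ . \end{align}
Kersting, Schweinsberg and Wakolbinger \cite{ev} carried it over to the evolving coalescent. Birkner, Dahmer, Diehl and Kersting \cite{bddk} extended it to the joint law of the lengths of branches carrying $1,\dots,r$ leaves. Dhersin and Yuan \cite{dy} studied the first two moments of $\ell_n$, and Diehl and Kersting \cite{dk} proved a law of large numbers for all coalescents without dust. To our knowledge no rate of convergence in \eqref{old} has been given, and convergence in total variation was not known.

Here we determine the error in \eqref{old}, including its constant, for every $\alpha\in(1,2)$. Let $f_n$ and $f$ be the densities of $Z_n$ and $S$. The distances $d_{TV}$, $d_K$ and $d_W$ are the suprema of $|\E h(Z_n)-\E h(S)|$ over indicators of Borel sets, indicators of half-lines and 1-Lipschitz functions, respectively. Put
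\[ \beta=2-\alpha\ ,\quad \gamma=\frac1{\alpha-1}\ ,\quad \delta=n^{\frac1\alpha-1}\ ,\quad \rho=n^{1-\frac2\alpha}\ , \]
and define the positive constants
\[ a_1=\frac{(\alpha-1)^2(3-\alpha)}{2\alpha}\ ,\quad a_2=\frac1{2\beta^2}\Big(\frac\alpha\beta-(\alpha-1)^2\Big)\ ,\quad a_3=\frac1{\beta^2\Gamma(\beta)}\ . \]

\begin{theorem}\label{tv}
For $1<\alpha<2$ there are $\eta>0$ and an integrable function $f_*$, given in \eqref{fstar}, such that
\begin{align}\label{edge}
\int\big|f_n(x)-f(x)-a_1(\delta\log n)\,xf(x)-\delta f_*(x)-a_2\rho f''(x)\big|\,dx=O\big(n^{-\eta}(\delta+\rho)\big)\ .
\end{align}
In particular:
\begin{enumerate}[{\em(i)}]
\item If $1<\alpha\le\frac32$, then
\[ d_{TV}(Z_n,S)\sim d_K(Z_n,S)\sim\frac{a_1}{\Gamma(1/\alpha)}\,n^{\frac1\alpha-1}\log n\ . \]
\item If $\frac32<\alpha<2$, then
\[ d_{TV}(Z_n,S)\sim\tfrac12a_2\|f''\|_1\,n^{1-\frac2\alpha}\ ,\qquad d_K(Z_n,S)\sim a_2\|f'\|_\infty\,n^{1-\frac2\alpha}\ . \]
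\end{enumerate}
No other centering and scaling of $\ell_n$ makes these distances of smaller order.
\end{theorem}

\noindent
The order $n^{1-2/\alpha}$ is familiar from sums of independent variables with Pareto-type tails, see \cite{xu,lxy}. The term $n^{1/\alpha-1}\log n$ comes from the structure of the coalescent.

The limit law of the \emph{total} length changes at $\alpha_0=\frac12(1+\sqrt5)$ (Kersting \cite{ke}), whereas \eqref{old} shows no such change. The next theorem finds the golden ratio in the external length at second order.

\begin{theorem}\label{was}
For $1<\alpha<2$
\[ d_W(Z_n,S)\sim a_3\,n^{-(\alpha-1)^2/\alpha}+a_2\|f'\|_1\,n^{-(2-\alpha)/\alpha}\ . \]
The first term dominates for $\alpha<\alpha_0$ and the second for $\alpha>\alpha_0$.
\end{theorem}

\noindent
The same method describes the lower tail up to deviations of the order of $\ell_n$ itself. For $0<z<1$ let
\[ T(z)=\frac{\alpha-1}{\Gamma(\beta)}\,z^{1-\alpha}\int_z^1 r^{\alpha-2}\big((1-r)^{-1/\beta}-1\big)^{-\alpha}\,dr\ . \]

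\begin{theorem}\label{ld}
Let $1<\alpha<2$, $z_n/\delta\to\infty$ and $\limsup z_n<1$. Then
\[ \PP\big(\ell_n\le(1-z_n)c_1n^{2-\alpha}\big)\sim n^{1-\alpha}\,T(z_n)\ . \]
This is asymptotic to the stable tail $\PP(S\le-z_n/(\beta\delta))$ if and only if $z_n\to0$.
\end{theorem}

\section{Heuristics and outline}

The proof of \eqref{old} in \cite{ksw} replaces $\ell_n$ by a power of the number of mergers. The error bound for this replacement exceeds the terms we are looking for, so we proceed differently.

Suppose that $x$ lineages are present, $y$ of them external. In the units of $Z_n$, the external length still to come is roughly $U+w^{1/\alpha}S$, where $U$ is proportional to $yx^{1-\alpha}$ and $w=(\beta U)^\alpha x^{1-\alpha}$. Adding the length collected so far gives a forecast of $h(Z_n)$, which starts near $\E h(S)$ and ends at $h(Z_n)$. We compute its drift. This is a Markovian form of Lindeberg's method; see \cite{cx} for independent summands.

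The drift has three leading terms. First, a merger involving a fraction $p$ of the lineages multiplies $U$ by about $(1-p)^\beta$, a factor that also appears in \cite{dy}. Neither this effect nor the intensity of such mergers is exactly homogeneous in $p$. At level $x=vn$ the relevant fractions are of order $\delta/v$, and so is the relative error. Integration over $\delta<v<1$ gives $\delta\log(1/\delta)$. Unbounded test functions also feel the mergers with $p$ of order one. These have probability of order $\delta^\alpha$ and move $Z_n$ by about $1/\delta$, which explains the term $\delta^{\alpha-1}$ in Theorem \ref{was}. Second, $U$ and $w$ jump simultaneously, and this contributes a term of order $\delta$. Third, the small mergers produce an excess variance of order $\rho$.

This handles smooth $h$ (Lemma \ref{smooth}). We pass to total variation by convolving with a kernel whose moments vanish, a device used for instance in \cite{bcp}. For this the law of $Z_n$ must have almost no high frequencies (Lemma \ref{high}). The exponential waiting times remove only frequencies beyond $\rho^{-1/2}$. For the others we cut the process into many windows. In each window we move one large merger from the beginning to the end, in a way that preserves the final state and turns the phase by $\pi$.

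\section{Proofs}

We write $\lesssim$ for an inequality up to a constant factor and $\|\cdot\|$ for the supremum norm. The letter $\eta$ denotes a positive number that depends only on $\alpha$ and may decrease from line to line, and $n$ is large. We use the standard facts \cite{zo} that $f$ is smooth, $f^{(j)}(x)=O(|x|^{-1-\alpha-j})$, $\E S^+=1/\Gamma(1/\alpha)$, and $\PP(S\le-x)\sim x^{-\alpha}/(\gamma\Gamma(\beta))$.

Let $P_wh(a)=\E h(a+w^{1/\alpha}S)$ and
\begin{align*}
D^{\alpha-1}\varphi(a)&=\frac1{\Gamma(1-\alpha)}\int_0^\infty\big(\varphi(a-z)-\varphi(a)\big)z^{-\alpha}\,dz\ ,\\
D^\alpha\varphi(a)&=\frac1{\Gamma(-\alpha)}\int_0^\infty\big(\varphi(a-z)-\varphi(a)+z\varphi'(a)\big)z^{-1-\alpha}\,dz\ ,
\end{align*}
and $D^{2\alpha-1}=D^{\alpha-1}D^\alpha$. Thus $D^c$ has the symbol $(i\theta)^c$, and $\partial_wP_w=D^\alpha P_w$. Splitting the integrals, and using scaling for the last bound, we have
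\begin{align}\label{interp}
\|D^{\alpha-1}\varphi\|\lesssim\|\varphi\|^\beta\|\varphi'\|^{\alpha-1},\quad
\|D^\alpha\varphi\|\lesssim\|\varphi'\|^\beta\|\varphi''\|^{\alpha-1},\quad
\|(P_w\varphi)^{(j)}\|\lesssim w^{-j/\alpha}\|\varphi\|\ .
\end{align}

For $r>0$ put
\[ N(r)=\frac{((1-r)^{-1/\beta}-1)^{-\alpha}}{\Gamma(\beta)}1_{\{r<1\}}\ ,\quad N_0(r)=\frac{(\beta/r)^\alpha}{\Gamma(\beta)}\ ,\quad N_1=N_0-N\ . \]
The function $N_1$ is $C^1$, and it is positive by convexity. Moreover $r^{\alpha-1}N_1(r)$ is analytic at $0$, with value $\alpha(3-\alpha)\beta^{\alpha-1}/(2\Gamma(\beta))$. With $p=1-(1-r)^{1/\beta}$ we have $\Gamma(\beta)N(r)=((1-p)/p)^\alpha$, hence $\Gamma(\beta)\int_r^1N=\beta\gamma p^{1-\alpha}-\gamma+p^\beta$. Also $\Gamma(\beta)\int_r^\infty N_0=\beta\gamma(r/\beta)^{1-\alpha}$. Letting $r\to0$ gives
\begin{align}\label{mass} \int_0^\infty N_1(r)\,dr=\frac\gamma{\Gamma(\beta)}\ . \end{align}
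For $i=0,1$ let
\begin{align}\label{Ti} T_i(z)=\int_0^1N_i(z/v)\frac{dv}{\gamma v^\alpha}=\frac{z^{1-\alpha}}\gamma\int_z^\infty N_i(r)r^{\alpha-2}\,dr\ , \end{align}
so that $T_0=N_0/\gamma$ and $T=T_0-T_1$. For bounded or Lipschitz $h$ put $H=P_1h$ and
\[ \mathcal E_n(h)=H(0)+\delta^\alpha\int_0^\infty H'(-z)T_1(\beta\delta z)\,dz+a_4\delta\,D^{2\alpha-1}H(0)+a_2\rho\,H''(0)\ , \]
where $a_4=\alpha(1+\alpha-\alpha^2)$. The theorems rest on two lemmas.

\begin{lemma}\label{smooth}
Uniformly in $R\ge1$ and in $h\in C^6$ with $\|h^{(j)}\|\le R^{-j}$ for $1\le j\le6$,
\[ |\E h(Z_n)-\mathcal E_n(h)|\lesssim n^{-\eta}(\delta^{\alpha-1}R^{-1}+\rho R^{-\alpha})\ . \]
If also $\|h\|\le1$, the bound may be replaced by $n^{-\eta}(\delta R^{1-\alpha}+\rho R^{-\alpha})$.
\end{lemma}

\begin{lemma}\label{high}
There are events $G_n$ with $\PP(G_n^c)\lesssim n^{-\eta}\delta$ such that for every $\varepsilon>0$
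\[ \int_{|\theta|\ge n^\varepsilon}\big|\E[e^{i\theta Z_n};G_n]\big|\,d\theta=O(n^{-4})\ . \]
\end{lemma}

\noindent
We first deduce Theorems \ref{tv} and \ref{was}.

\begin{proof}[Proof of Theorem \ref{tv}]
Fix an even Schwartz function $\chi$ whose Fourier transform equals $1$ on $[-1,1]$, and let $\chi_M(x)=M\chi(Mx)$ with $M=n^\varepsilon$. For measurable $h$ with $\|h\|\le1$ put $h_M=h*\chi_M$. Lemma \ref{smooth} with $R=1$ gives
\[ |\E h_M(Z_n)-\mathcal E_n(h_M)|\lesssim M^6n^{-\eta}(\delta+\rho)\ , \]
and we take $\varepsilon=\eta/12$. Let $\pi_n=\PP(Z_n\in\cdot\,;G_n)$. By Lemma \ref{high} and Fourier inversion, $\pi_n-\pi_n*\chi_M$ has a density bounded by $O(n^{-4})$. Its variation outside $[-n^2,n^2]$ is $O(1/n)$ by Markov's inequality, because $\E\ell_n\lesssim n^\beta$ (see \eqref{occ}). Hence $|\E(h-h_M)(Z_n)|\lesssim n^{-\eta}\delta$. All derivatives of $H$ are bounded uniformly in $h$, and $\int x^j\chi(x)dx=0$ for $j\ge1$. Therefore $H-H*\chi_M$ and its first three derivatives are $O(1/n)$, and so is $\mathcal E_n(h-h_M)$. Altogether
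\begin{align}\label{bounded} \sup_{\|h\|\le1}|\E h(Z_n)-\mathcal E_n(h)|\lesssim n^{-\eta}(\delta+\rho)\ . \end{align}

It remains to evaluate $\mathcal E_n(h)$. By \eqref{Ti} there is a constant $k_1$ such that
\[ T_1(z)=z^{1-\alpha}(k_1-k_0\log z)+T_2(z)\ ,\qquad k_0=\frac{\alpha(\alpha-1)(3-\alpha)\beta^{\alpha-1}}{2\Gamma(\beta)}\ , \]
where $T_2'(z)$ is $O(z^{1-\alpha})$ at $0$ and $O(z^{-\alpha}\log z)$ at $\infty$, hence integrable. Put $T_3(z)=(\beta z)^{1-\alpha}(k_1-k_0\log(\beta z))$. After integration by parts the second term of $\mathcal E_n(h)$ becomes
\[ k_0\beta^{1-\alpha}\Gamma(\beta)\,\delta\log\tfrac1\delta\;D^{\alpha-1}H(0)+\delta\int_0^\infty\big(H(-z)-H(0)\big)T_3'(z)\,dz+O(\delta^\alpha)\ . \]
Comparison of Fourier transforms shows that
\[ D^{\alpha-1}P_wh(0)=\frac1{\alpha w}\int h(x)\,x\,w^{-1/\alpha}f(w^{-1/\alpha}x)\,dx\ . \]
The derivative of this expression at $w=1$ is $D^{2\alpha-1}H(0)$. Thus \eqref{bounded} yields \eqref{edge} with
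\begin{align}\label{fstar} f_*(x)=\int_0^\infty\big(f(x+z)-f(x)\big)T_3'(z)\,dz-\frac{a_4}{\alpha^2}\big((\alpha+1)xf(x)+x^2f'(x)\big)\ . \end{align}
Statements (i) and (ii) follow, since $\delta\ge\rho$ exactly for $\alpha\le3/2$.

Finally let $F$ be the distribution function of $S$ and $d_n=d_K(Z_n,S)$. Uniformly in $x$ we have $\PP(Z_n\le x)=F(x)+d_n\Psi(x)+o(d_n)$, where $\Psi'$ is a non-zero multiple of $xf$ or of $f''$. Suppose that $d_K(u_nZ_n+v_n,S)=o(d_n)$ along a subsequence, with $u_n>0$. Then $u_n\to1$ and $v_n\to0$, and linearization of $F(u_nx+v_n)$ shows that $\Psi$ lies in the span of $f$ and $xf$. Taking Fourier transforms, $\theta^{\alpha-1}$ or $\theta^2$ would be a linear combination of $\theta$ and $\theta^\alpha$ for $\theta>0$, which is false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{was}]
For 1-Lipschitz $h$ apply Lemma \ref{smooth} to $h*\chi$, and \eqref{bounded} to the bounded function $h-h*\chi$. Uniformly in $h$ this gives
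\[ \E h(Z_n)-\E h(S)=\int h'(x)\big(g_n(x)-a_2\rho f'(x)\big)\,dx+o(\delta^{\alpha-1}+\rho)\ , \]
with $g_n(x)=\delta^\alpha\int_0^\infty f(x+z)T_1(\beta\delta z)\,dz$. By \eqref{mass} and \eqref{Ti}, $g_n$ has mass $a_3\delta^{\alpha-1}$. After normalization it is the density of $S-\zeta/\delta$ for a fixed positive random variable $\zeta$ independent of $S$, so its mass escapes to $-\infty$. Consequently $\|g_n-a_2\rho f'\|_1\sim a_3\delta^{\alpha-1}+a_2\rho\|f'\|_1$.
\end{proof}

We now prepare the proof of Lemma \ref{smooth}. From here on the coalescent is sped up by the factor $\Gamma(\alpha+1)$. Let $X_t$ and $Y_t$ be the numbers of all lineages and of external lineages at time $t$. Then
\[ Z_n=\gamma b_n\int_0^\infty Y_t\,dt-\frac1{\beta\delta}\ ,\qquad b_n=\frac1\beta\,n^{\alpha-1-\frac1\alpha}\ . \]
Evaluating the Beta integral (compare \cite{ke}), one finds that $X$ jumps from $x$ to $x-k$, $1\le k<x$, at rate
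\[ q_k=p_k\,x\,g(x-k)\ ,\quad\text{where}\quad p_k=\frac{\alpha\Gamma(k+1-\alpha)}{\Gamma(\beta)(k+1)!}\ ,\quad g(x)=\frac{\Gamma(x+\alpha-1)}{\Gamma(x)}\ . \]
Here $g(x)=x^{\alpha-1}(1+O(1/x))$, and $(p_k)$ is a probability distribution with mean $\gamma$ and tails $\bar p_k=\sum_{j\ge k}p_j=\Gamma(k+1-\alpha)/(\Gamma(\beta)k!)$. By taking differences in $k$ one checks that
\begin{align}\label{tail} \sum_{j=k}^{x-1}q_j=\bar p_k\lambda_{x-k+1}\ ,\qquad\lambda_x=(x-1)g(x)\ . \end{align}
In particular $\lambda_x$ is the total rate. Given $k$, the loss $y-y'$ of external lineages is hypergeometric: $k+1$ lineages are drawn out of $x$, of which $y$ are external. Thus
\begin{align}\label{hyp} \E y'=y\,\frac{x-k-1}x\ ,\qquad\operatorname{Var}y'=(k+1)\frac yx\Big(1-\frac yx\Big)\frac{x-k-1}{x-1}\le\E y'\ . \end{align}

To a state $(x,y)$ we attach the quantities
\[ U=\frac{b_ny}{g(x)}\ ,\qquad w=(\beta U)^\alpha x^{1-\alpha}\ ,\qquad V=\frac y{\lambda_x}\ ,\qquad\xi=b_nx^{1-\alpha}\ , \]
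with $V=0$ in the final state $(1,0)$. Given $k$, the jump of $U$ is
\[ \Delta U=-Ur_k+\zeta_k\ ,\qquad r_k=1-\frac{(x-k-1)g(x)}{x\,g(x-k)}\ ,\qquad\E\zeta_k=0\ . \]
Since $(x-1)/g(x)$ is increasing, $0<r_1<\dots<r_{x-1}=1$. From $g(j+1)/g(j)=1+(\alpha-1)/j$ we get
\begin{align}\label{qr}
\begin{split}
&q_k=x^\alpha p_k\big(1+O(k/x)\big)\ ,\quad r_k=\frac{\beta k+1}x+O\Big(\frac{k^2}{x^2}\Big)\quad\text{for }k\le x/2\ ,\\
&q_k\lesssim x^{-\alpha}(x-k)^{\alpha-1}\quad\text{for }k>x/2\ .
\end{split}
\end{align}
In particular $\sum q_kk/x\lesssim x^{\alpha-1}$ and $\sum q_kk^2/x^2\lesssim1$. We fix $\mu=\frac14\min(\beta,\alpha-1)$.

\begin{lemma}\label{sums}
Let $\alpha<d<\alpha+1$. If $G\in C^1[0,1]$, $G(0)=0$ and $|G'(r)|\le r^{d-1}$, then
\begin{align}\label{sum1} \sum_kq_kG(r_k)=\int_0^1G'(r)N(r)\,dr+O(x^{\alpha-d})\ . \end{align}
Moreover
\begin{align}\label{sum2} \sum_kq_kr_k^2=\int_0^12rN(r)\,dr+x^{\alpha-2}\big(\alpha\beta\gamma+1+O(x^{-\mu})\big)\ . \end{align}
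\end{lemma}

\begin{proof}
For $0<r<1$ let $N^x(r)=\sum_{k:r_k>r}q_k$ and $p=1-(1-r)^{1/\beta}$. Since $(1-r_k)^{1/\beta}=1-k/x+O(1/x)$, the least $k$ with $r_k>r$ equals $xp+O(1)$. Hence \eqref{tail} gives
\begin{align}\label{Nx} |N^x(r)-N(r)|\lesssim r^{-\alpha}\min\big(1,(xr)^{-1}\big)\ . \end{align}
The sum in \eqref{sum1} equals $\int_0^1G'N^x$, so \eqref{sum1} follows.

For \eqref{sum2} we may assume $x\ge4$. Let $l=\lfloor\sqrt x\rfloor$. We have $(\beta k+1)^2=\beta^2k(k+1)+\alpha\beta k+1$, and by induction $\sum_{k\le l}p_kk(k+1)=\alpha\Gamma(l+\beta)/(\beta\Gamma(\beta)\Gamma(l))$. So by \eqref{qr}
\begin{align*}
\sum_{k\le l}q_kr_k^2&=x^{\alpha-2}\Big(\frac{\alpha\beta}{\Gamma(\beta)}l^\beta+\alpha\beta\gamma+1+O(l^{1-\alpha})\Big)\ ,\\
\int_0^{r_l}r^2|N'(r)|\,dr&=x^{\alpha-2}\Big(\frac{\alpha\beta}{\Gamma(\beta)}l^\beta+O(l^{1-\alpha})\Big)\ .
\end{align*}
The remaining parts of the sum and of the integral differ by $r_l^2(N^x-N)(r_l)+\int_{r_l}^12r(N^x-N)\,dr$. By \eqref{Nx} this is $O(x^{\alpha-2}l^{1-\alpha})$.
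\end{proof}

Let
\[ A_t=\gamma b_n\int_0^tY_u\,du+U_t-\frac1{\beta\delta}\ . \]
The forecast of Section 2 is $P_{w_t}h(A_t)$. It equals $h(Z_n)$ as soon as $Y_t=0$. To describe its drift we introduce the operators
\begin{align}
B_U\varphi(a)&=U\int_0^\infty\varphi'(a-Ur)N_1(r)\,dr=\int_0^\infty\big(\varphi(a-Ur)-\varphi(a)\big)N_1'(r)\,dr\ ,\label{B}\\
\mathcal L\varphi&=B_U\varphi+a_4\gamma\,w(\beta U)^{\alpha-1}D^{2\alpha-1}\varphi+\frac\gamma2\Big(\alpha-(\alpha-1)^2\frac yx\Big)b_nU\varphi''\ .\label{L}
\end{align}

\begin{lemma}\label{drift}
Let $R\ge1$ and $h\in C^3$ with $\|h^{(j)}\|\le R^{-j}$ for $j=1,2,3$. When $(X_t,Y_t,A_t)=(x,y,a)$, the drift of $P_{w_t}h(A_t)$ equals $\mathcal LP_wh(a)$ up to an error of order at most
\begin{align}\label{rem} y\Big(R^{-1}\frac\xi x+R^{-\alpha}\xi^\alpha+R^{-\alpha}x^{\alpha-1}\xi^2(\xi^\mu+x^{-\mu})\Big)\ . \end{align}
\end{lemma}

\begin{proof}
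We may assume $y\ge1$. Call a term negligible if it is of order \eqref{rem}. Note that
\begin{align}\label{sizes} U\asymp y\xi\ ,\qquad b_nU\asymp yx^{\alpha-1}\xi^2\ ,\qquad w(1+x^{\alpha-1}/y)\lesssim y\xi^\alpha\ . \end{align}
Put $\varphi=P_wh$, $\psi=D^\alpha\varphi$ and $\Delta\psi=\psi(a+\Delta U)-\psi(a)$. A jump changes the forecast by
\begin{align}\label{four}
\big[\varphi(a+\Delta U)-\varphi(a)\big]+\Delta w\,\psi(a)+\Delta w\,\Delta\psi+\int_w^{w+\Delta w}(D^\alpha P_vh-\psi)(a+\Delta U)\,dv\ .
\end{align}

\emph{The first term of \eqref{four}, together with the motion between jumps.} By \eqref{hyp} the drift of $A$ is
\[ \gamma b_ny+b_ny\Big(\sum_kp_k(x-1-k)^+-(x-1)\Big)=b_ny\sum_{j\ge x}\bar p_j=\frac{\gamma U}{\Gamma(\beta)}\big(1+O(1/x)\big)\ . \]
The error term, multiplied by $\varphi'(a)$, is negligible. Since $x/(x-k)\le k+1$, both $Ur_k$ and $|\zeta_k|$ are $O(\xi k^\alpha)$. With $\Psi(r)=\varphi(a-Ur)-\varphi(a)+Ur\varphi'(a)$, Taylor's formula therefore gives
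\[ \E\big[\varphi(a+\Delta U)-\varphi(a)-\Delta U\varphi'(a)\big]=\Psi(r_k)+\tfrac12\E\zeta_k^2\,\big(\varphi''(a)+O(R^{-2}\xi^\mu k^{\alpha\mu})\big)\ . \]
By \eqref{hyp},
\[ q_k\E\zeta_k^2=b_nU\Big(1-\frac yx\Big)\frac x{x-1}\,p_k(k+1)(1-r_k)\ . \]
Now $\sum_{k<x}p_k(k+1)(1-r_k)=\alpha\gamma+O(x^{1-\alpha})$ and $\sum p_kk^{1+\alpha\mu}<\infty$. Up to negligible terms, the $\zeta_k$ thus contribute $\frac12\alpha\gamma(1-y/x)b_nU\varphi''(a)$.

Next apply \eqref{sum2} to the part $\frac12U^2r^2\varphi''(a)$ of $\Psi$. The rest of $\Psi$ has derivative $O(R^{-2}U^{2+\mu}r^{1+\mu})$, and we apply \eqref{sum1} to it with $d=2+\mu$. Since $U^2x^{\alpha-2}=b_nU\frac yx(1+O(1/x))$ and $U/x\lesssim\xi$, up to negligible terms
\[ \sum_kq_k\Psi(r_k)=\int_0^\infty\Psi'(N_0-N_1)\,dr+\tfrac12(\alpha\beta\gamma+1)\frac yx\,b_nU\varphi''(a)\ . \]
Here $\int\Psi'N_0=\gamma(\beta U)^\alpha\psi(a)$, and $\int\Psi'N_1=\gamma U\varphi'(a)/\Gamma(\beta)-B_U\varphi(a)$ by \eqref{mass}. Also $\alpha\beta\gamma+1=\gamma(\alpha-(\alpha-1)^2)$. So far we have obtained the first and the third term of \eqref{L}, plus $\gamma(\beta U)^\alpha\psi(a)$.

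\emph{The other terms for $k>x/2$.} Each of them is $O(R^{-\alpha}|\Delta w|)$. With $j=x-k$, the new value $w'$ satisfies $\E w'/w\lesssim(j/x)^{1-\alpha^2}\E y'/y\le(j/x)^{2-\alpha^2}$. As $1+\alpha-\alpha^2>-1$, \eqref{qr} gives $\sum_{k>x/2}q_k\E|\Delta w|\lesssim w$. By \eqref{sizes} these terms are negligible.

\emph{The second and fourth term for $k\le x/2$.} Now $\Delta U/U$ is bounded, and $\E\zeta_k^2\lesssim U^2k/(xy)$ and $\E|\Delta U|\lesssim Uk/x$. Expanding $w'/w=(1+\Delta U/U)^\alpha(1-k/x)^{1-\alpha}$ and using \eqref{qr}, we get
\begin{align}\label{dw} \frac{\Delta w}w=-\frac{a_4}{\alpha\beta}\,r_k-\frac{\alpha-1}{\beta x}+\alpha\frac{\zeta_k}U+O\Big(\frac{k^2}{x^2}+\frac{\zeta_k^2}{U^2}\Big)\ . \end{align}
The expectation of the $O$-term, summed against $q_k$, is $O(1+x^{\alpha-1}/y)$. By \eqref{sizes} its contributions are negligible. The fourth term of \eqref{four} is negligible for the same reason, since \eqref{interp} gives $\|D^\alpha P_vh-\psi\|\lesssim R^{-\alpha}\min(1,|\log(v/w)|)$, so that this term is $O(R^{-\alpha}(\Delta w)^2/w)$. Over $k\le x/2$ we have $\sum q_kr_k=\gamma x^{\alpha-1}+O(1)$ and $\sum q_k/x=x^{\alpha-1}+O(1)$. Because $a_4/\alpha+(\alpha-1)^2=\beta$, the second term of \eqref{four} contributes $-\gamma x^{\alpha-1}w\psi(a)=-\gamma(\beta U)^\alpha\psi(a)$. This cancels the surplus found above.

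\emph{The third term for $k\le x/2$.} By \eqref{interp} and \eqref{sizes},
\[ w\|\psi'\|\lesssim R^{-\alpha}\min(w,w^{1-1/\alpha})\lesssim R^{-\alpha}y\xi^{1+\mu}\ ,\qquad w\|\psi''\|\lesssim R^{-2}\ . \]
Thus $w\|\psi'\|\xi x^{\alpha-1}$ and $w\|\psi''\|U^2/y$ are negligible. Insert \eqref{dw} into $\sum q_k\E[\Delta w\,\Delta\psi]$. Since $|\E[\zeta_k\Delta\psi]|\le\|\psi'\|\E\zeta_k^2$, the second and third summand of \eqref{dw} contribute $O(w\|\psi'\|\xi x^{\alpha-1})$. For the first summand put $G(r)=r(\psi(a-Ur)-\psi(a))$. Then
\[ \sum_{k\le x/2}q_kr_k\E\Delta\psi=\sum_{k<x}q_kG(r_k)+O\big(\|\psi\|+\|\psi''\|U^2/y\big)\ . \]
We use \eqref{sum1} with $d=2$, at a cost of $O(\|\psi'\|Ux^{\alpha-2})$. Then we integrate by parts and replace $N$ by $N_0$, at a cost of $O(\|\psi\|\int r|N_1'|\,dr)$. After multiplication by $w$ all these errors are negligible. What remains is
\[ \frac{a_4w}{\alpha\beta}\int_0^\infty G(r)N_0'(r)\,dr=a_4\gamma\,w(\beta U)^{\alpha-1}D^{\alpha-1}\psi(a)\ , \]
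the second term of \eqref{L}.
\end{proof}

The next lemma controls the path. The comparison with a differential equation by martingales follows the idea of \cite{bbl}. Let
\[ v(t)=(1+n^{\alpha-1}t)^{-\gamma}\ ,\quad\text{so that}\quad dt=-\frac{\delta^\alpha\,dv}{\gamma v^\alpha}\ , \]
and define $t_*$ by $v(t_*)=n^{-1/2}$. Note that $V_0=n^{1-\alpha}(1+O(1/n))$.

\begin{lemma}\label{path}
The process $V$ is a supermartingale. For stopping times $\tau$ and functions $m,\tilde m\ge0$ with $\tilde m(1)=0$,
\begin{align}\label{occ} \E\Big[\int_\tau^\infty\big(Y_tm(X_t)+\tilde m(X_t)\big)dt\,\Big|\,\mathcal F_\tau\Big]\le\sum_{x=2}^{X_\tau}\Big(V_\tau m(x)+\frac{\tilde m(x)}{\lambda_x}\Big)\ . \end{align}
There is a stopping time $\sigma$ such that $X_t=nv(t)(1+O(n^{-\eta}))$ and $V_t=V_0(1+O(n^{-\eta}))$ for $t<\sigma$, and
\begin{align}\label{exit} \PP(\sigma\le t_*)\lesssim n^{-\eta}\ ,\qquad\E[V_\sigma;\sigma\le t_*]\lesssim n^{-\eta}V_0\ . \end{align}
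\end{lemma}

\begin{proof}
By \eqref{hyp} the drift of $V$ is $y(\sum_{k\le x-2}p_k-1)=-y\bar p_{x-1}$, which is non-positive and $O(V)$. Each level $x$ is visited at most once, for a mean time $1/\lambda_x$. Optional stopping at the time of this visit gives \eqref{occ}.

Let $\Theta=X^{1-\alpha}$. By \eqref{qr} it has drift $1+O(\Theta)$, and $\sum q_k(\Delta\Theta)^2\lesssim\Theta^2$. Moreover
\[ \sum_kq_k\E(\Delta V)^2\lesssim V^2+V/x\ . \]
Indeed, for $k\le x/2$ we have $\E(\Delta V)^2\lesssim V^2(k^2/x^2+k/(xy))$. For $j=x-k<x/2$, \eqref{hyp} gives $\E V'^2\lesssim j^{-2\alpha}((yj/x)^2+yj/x)$.

Put $\bar\Theta_t=n^{1-\alpha}+t=(nv(t))^{1-\alpha}$, and let $\sigma$ be the first time at which
\[ |\Theta_t/\bar\Theta_t-1|+|V_t/V_0-1|\ge n^{-\mu/2}\ . \]
For $t\le t_*$ Doob's inequality gives $\E\sup_{u\le t\wedge\sigma}|\Theta_u-\bar\Theta_u|^2\lesssim\bar\Theta_t^3$. Summing over the intervals on which $\bar\Theta$ doubles, we get
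\[ \E\sup_{t\le t_*\wedge\sigma}|\Theta_t/\bar\Theta_t-1|^2\lesssim\bar\Theta_{t_*}=n^{(1-\alpha)/2}\ . \]
Likewise
\[ \E\sup_{t\le t_*\wedge\sigma}|V_t/V_0-1|^2\lesssim\int_0^{t_*}\Big(1+\frac1{V_0nv(t)}\Big)dt\lesssim n^{(1-\alpha)/2}+n^{-\beta/2}\ . \]
Both bounds are $O(n^{-2\mu})$, so $\PP(\sigma\le t_*)\lesssim n^{-\mu}$. Finally $\E[V_\sigma;\sigma\le t_*]\le V_0-\E[V_{t_*};\sigma>t_*]\lesssim n^{-\mu/2}V_0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{smooth}]
Let $\mathcal L_t$ be the operator \eqref{L} in the state $(X_t,Y_t)$, and $M_t=\mathcal L_tP_{w_t}h(A_t)$. By \eqref{occ}, the expected time integral of \eqref{rem} is of order at most
\[ R^{-1}\delta\rho+R^{-\alpha}(\delta^\alpha+\rho^{\alpha^2})\log n+R^{-\alpha}\rho\,n^{-\mu/\alpha}\ . \]
For the middle term we used $V_0b_n^\alpha\asymp\rho^{\alpha^2}$ and $\sum_{x\le n}x^{\alpha-\alpha^2}\lesssim(n^{1+\alpha-\alpha^2}+1)\log n$. Also $A_0=O(\delta\rho)$ and $w_0=1+O(1/n)$. Dynkin's formula for the finite chain $(X,Y)$ and Lemma \ref{drift} give, uniformly in $0\le t\le\infty$,
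\begin{align}\label{dynkin} \E P_{w_t}h(A_t)=H(0)+\E\int_0^tM_u\,du+O\big(n^{-\eta}(\delta R^{-1}+\rho R^{-\alpha})\big)\ . \end{align}
For $t=\infty$ the left-hand side is $\E h(Z_n)$.

\emph{A first estimate.} By \eqref{interp}, $w\|D^{2\alpha-1}P_wh\|\lesssim w^{\beta/\alpha}\|h'\|$. Hence the three terms of $M_t$ are of order at most $Y_tm_i(X_t)$, $i=1,2,3$, where
\[ m_1(x)=\xi R^{-1}\ ,\qquad m_2(x)=\xi x^{-\beta(\alpha-1)/\alpha}R^{-1}\ ,\qquad m_3(x)=\xi b_nR^{-2}\ . \]
For $0<v\le1$ the sums $V_0\sum_{x\le vn}m_i(x)$ are of order at most
\begin{align}\label{three} \delta^{\alpha-1}v^\beta R^{-1}\ ,\qquad\delta v^{\beta/\alpha}R^{-1}\ ,\qquad\rho v^\beta R^{-2}\ . \end{align}
So far only three derivatives of $h$ were needed. Taking $R=v=1$, we conclude that for every $\varphi\in C^3$
\begin{align}\label{first} \sup_t|\E P_{w_t}\varphi(A_t)-P_1\varphi(0)|\lesssim n^{-\eta}\big(\|\varphi'\|+\|\varphi''\|+\|\varphi'''\|\big)\ . \end{align}

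For the first assertion of the lemma let $s=1$. For the second let $s\in(\alpha-1,1)$, to be chosen at the end. Below, constants may depend on $s$, but $\eta$ does not. In both cases $h$ and its first three derivatives are $s$-H\"older with constant $O(R^{-s})$. Since $\int r^s|N_1'|\,dr<\infty$, \eqref{B} gives
\begin{align}\label{holder} \|(B_U-B_u)h^{(j)}\|\lesssim|U-u|^sR^{-s}\qquad(U,u\ge0,\ 0\le j\le3)\ . \end{align}
Put $\Delta=\delta^{\alpha-s}R^{-s}+\delta R^{-1}+\rho R^{-\alpha}$ and $\tau=\sigma\wedge t_*$.

\emph{Times after $\tau$.} We claim that $\E\int_\tau^\infty|M_t|\,dt\lesssim n^{-\eta}\Delta$. On $\{\sigma>t_*\}$ use \eqref{occ} and \eqref{three} with $v=2n^{-1/2}$, noting that $\delta^{\alpha-1}n^{-\beta/2}=\delta n^{-\beta(1/\alpha-1/2)}$. On $\{\sigma\le t_*\}$, the second and third term of $M_t$ are covered by \eqref{occ}, \eqref{exit} and \eqref{three} with $v=1$. The first term is $O(U_t^sR^{-s})$ by \eqref{holder}. We use $U^s\le Uz^{s-1}+z^s$ with $z=xn^{-1/\alpha}$. By \eqref{occ} and \eqref{exit} this term contributes at most a constant times
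\[ n^{-\eta}R^{-s}\sum_{x\le n}x^{-\alpha}(xn^{-1/\alpha})^s\lesssim n^{-\eta}\delta^{\alpha-s}R^{-s}\ . \]

\emph{Times before $\tau$.} Write $v=v(t)$. For $t<\tau$, Lemma \ref{path} shows that $U_t$, $w_t$ and $Y_t/X_t$ equal $v/(\beta\delta)$, $v$ and $v^{\alpha-1}$ up to factors $1+O(n^{-\eta})$. Let $\bar{\mathcal L}_t$ be the operator \eqref{L} with these three deterministic values, and put
\[ \bar m(t)=\Big(\frac v{\delta R}\Big)^s+\frac{v^\alpha\delta^{1-\alpha}}R+\frac{b_nv}{\delta R^2}\ . \]
Since $b_n\delta^{\alpha-1}=\rho/\beta$, we have $\int_0^\infty\bar m(t)\,dt\lesssim\Delta$. By \eqref{interp} and \eqref{holder}, $\bar{\mathcal L}_th$ and its first three derivatives are $O(\bar m(t))$, and $\|(\mathcal L_t-\bar{\mathcal L}_t)h\|\lesssim n^{-\eta(\alpha-1)}\bar m(t)$ for $t<\tau$. All these operators commute with $P_w$. Using \eqref{exit}, and then \eqref{first} with $\varphi=\bar{\mathcal L}_th$, we obtain for $t<t_*$
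\[ \E[M_t;t<\tau]=\E P_{w_t}\bar{\mathcal L}_th(A_t)+O(n^{-\eta}\bar m(t))=\bar{\mathcal L}_tH(0)+O(n^{-\eta}\bar m(t))\ . \]
Furthermore $\int_{t_*}^\infty|\bar{\mathcal L}_tH(0)|\,dt\lesssim n^{-\eta}\Delta$, by integrating $\bar m$ with exponent $1$ in place of $s$ over $v<n^{-1/2}$. Hence \eqref{dynkin} becomes
\[ \E h(Z_n)=H(0)+\int_0^\infty\bar{\mathcal L}_tH(0)\,dt+O(n^{-\eta}\Delta)\ . \]
Change the variable from $t$ to $v$. By \eqref{Ti} the first term of $\bar{\mathcal L}_t$ yields the integral in $\mathcal E_n(h)$. The second yields $a_4\delta D^{2\alpha-1}H(0)$. The third yields $H''(0)$ times
\[ \frac\rho{2\beta^2}\int_0^1\big(\alpha v^{1-\alpha}-(\alpha-1)^2\big)\,dv=a_2\rho\ . \]
This proves the first assertion. For the second take $s\le\alpha-1+\eta/2$, so that $\delta^{\alpha-s}R^{-s}\le n^{\eta/2}\delta R^{1-\alpha}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{high}]
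Let $\kappa=(\alpha-1)^2/(2\alpha^2)$ and $J=n^{1-\kappa}$. Let $G_n$ be the event that $X$ makes no jump larger than $J$ from a level $x\ge n/2$. By \eqref{tail} the jumps are stochastically dominated by $(p_k)$, so
\[ \PP(G_n^c)\lesssim nJ^{-\alpha}=\delta n^{-\alpha\kappa}\ . \]
We may take $\theta>0$. Up to an additive constant, $\theta Z_n=\vartheta n^{\alpha-1}\int Y_t\,dt$ with $\vartheta=\gamma\theta n^{-1/\alpha}/\beta$. A jump of size $k$ removes at most $2k$ external lineages, so $X_t\ge3n/4$ implies $Y_t\ge n/2$. Below, $c$ denotes positive constants that may depend on $\varepsilon$.

Given the jump chain of $(X,Y)$, each waiting time in a state with $y\ge n/3$ contributes a factor of modulus at most $(1+c\vartheta^2)^{-1/2}$ to the characteristic function. On $G_n$ there are at least $n^\kappa/4$ such states. This settles the range $\vartheta\ge1$.

Let $n^{\varepsilon-1/\alpha}\le\vartheta\le1$ and $L=\log n$. A \emph{window} of length $m$ starts in a state $(x,y)$ with $3n/4\le x\le n$ and $y\ge n/2$, and ends when $X$ first reaches a level $\le x'=x-m$. Let $(X_j,Y_j)_{0\le j\le\tau}$ now denote its jump chain. Let $I$ be the integral of $n^{\alpha-1}Y$ over the window, and $G$ the event that no jump in it exceeds $J$. We shall find $m=m(n,\vartheta)\le n^{1-c}$ such that for all these $(x,y)$ and all functions $|\Phi|\le1$
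\begin{align}\label{window} \big|\E_{x,y}[e^{i\vartheta I}\Phi(X_\tau,Y_\tau);G]\big|\le1-L^{-6}\ . \end{align}
On $G$ a window lowers $X$ by at most $m+J$. By the strong Markov property we can therefore iterate \eqref{window} $\lfloor n/(4(m+J))\rfloor$ times. This gives $|\E[e^{i\theta Z_n};G_n]|\le\exp(-n^c)$ and proves the lemma.

Fix $c_0$ with $\frac\alpha{\alpha+2}<c_0<\frac12$. If $\vartheta\ge n^{-c_0}$, take $m=\lceil n^{2c_0}\rceil$. By the law of large numbers, $\tau\ge m/(2\gamma)$ with probability at least $\frac12$, and the waiting times yield \eqref{window}.

Now let $\vartheta<n^{-c_0}$. Define $m$ and $K$ by
\[ m=\Big\lfloor\Big(\frac n{\vartheta L^2}\Big)^{\frac\alpha{\alpha+1}}\Big\rfloor\ ,\qquad\vartheta n^{\alpha-1}\,\frac yx\,\beta x^{-\alpha}K\,\frac m\gamma=\pi\ . \]
Then
\[ \sqrt n\le m\le n^{1-c}\ ,\quad\vartheta\sqrt m\le n^{-c}\ ,\quad K\asymp m^{1/\alpha}L^2\ ,\quad K=o(m)\ ,\quad K=o(J)\ . \]

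\emph{Step 1: what the future remembers.} Given $(X_j)$, we realize $(Y_j)$ as follows. Colour a uniform $y$-subset of the positions $\{1,\dots,x\}$ white and the rest black. In step $j$ delete all positions above $X_j$, then pick one of $\{1,\dots,X_j\}$ uniformly and paint it black. Given the past numbers of white positions, the colouring stays exchangeable. So these numbers have the hypergeometric transitions of $(Y_j)$.

Call the point $X_j$, $j\ge1$, \emph{marked} if the position picked in step $j$ is at most $x'$, and let $\mathcal N$ be the number of marks. We work on the event $C=\{X_\tau=x'\}\cap G$. Given $(X_j)$, the marks are independent and have probabilities $x'/X_j$. Given also the marks, $Y_\tau$ counts the initially white positions in $\{1,\dots,x'\}$ missed by $\mathcal N$ independent uniform picks. So its conditional law depends only on $\mathcal N$.

As in \cite{ksw}, \eqref{hyp} shows that given $(X_j)$ the variable $Y_j$ has mean $X_jQ_j$, where $Q_j=\frac yx\prod_{i=1}^j(1-1/X_i)$, and variance at most $2m$. Note that $X_jQ_j/\lambda_{X_j}=Q_{j-1}/g(X_j)$. Replace the waiting times and the $Y_j$ by their conditional means. Up to errors whose $L^1$-norm on $C$ is $O(\sqrt m)$, we get
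\[ I\approx n^{\alpha-1}\sum_{j=1}^\tau Q_{j-1}X_j^{1-\alpha}=n^{\alpha-1}x'^\beta(Q_0-Q_\tau)+\Sigma\ , \]
where
\[ \Sigma=n^{\alpha-1}\sum_{j=1}^\tau Q_{j-1}\omega(X_j)\ ,\qquad\omega(z)=\frac{z^\beta-x'^\beta}z\ . \]
Since $\mathcal N$ has conditional mean $\sum x'/X_j$ and variance at most $m$, we have $Q_\tau=Q_0e^{-\mathcal N/x'}$ up to an $L^1$-error $O(\sqrt m/n)$. Thus $I-\Sigma$ is a function of $\mathcal N$ up to an $L^1$-error $O(\sqrt m)$. It follows that the left-hand side of \eqref{window} is at most
\begin{align}\label{reduce} \PP(C^c)+\sum_\nu\big|\E[e^{i\vartheta\Sigma};C,\,\mathcal N=\nu]\big|+O(n^{-c})\ . \end{align}

\emph{Step 2: paths with one large jump.} Let $\nu_*=\frac{x'}\gamma\log\frac x{x'}\sim\frac m\gamma$. Fix integers $\nu$ and $l$ with
\begin{align}\label{nu} |\nu-\nu_*+K/\gamma|\le K/L\ ,\qquad1\le l<\nu\ . \end{align}
Take two independent random walks with step law $(p_k)$, one descending from $x$ and one ascending from $x'$. Mark each of their points $z$ independently with probability $x'/\max(z,x')$, except for the starting point $x$. Consider the event that during the first $m+1$ steps both walks stay within $K/L$ of their means, and the running numbers of marks stay within $K/L$ of their conditional means. It has probability $1-o(1)$, because these deviations are $O_P(m^{1/\alpha})$.

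On this event all these steps are smaller than $K/2$. The numbers of marks collected on reaching a point $z\in[x',x]$ are
\[ \frac{x'}\gamma\log\frac xz+O(K/L)\qquad\text{and}\qquad\frac{x'}\gamma\log\frac z{x'}+O(K/L)\ , \]
respectively. Stop the first walk at its $l$-th mark, at the point $z_1$ after $j_*$ steps, and the second at its $(\nu-l)$-th mark, at the point $z_2$. By \eqref{nu} both points lie in $[x',x]$, and $z_1-z_2=K(1+o(1))$. Join the pieces by a jump from $z_1$ to $z_2$. The result is a marked path from $x$ to $x'$ that belongs to $C\cap\{\mathcal N=\nu\}$ and satisfies, uniformly in $j\le\tau$,
\begin{align}\label{shape} X_j=x-\gamma j-K1_{\{j>j_*\}}+o(K)\ . \end{align}

For the coalescent, a path from $x$ to $x'$ with jumps $k_j$ has probability
\[ \prod_jp_{k_j}\frac{X_{j-1}\,g(X_j)}{(X_{j-1}-1)\,g(X_{j-1})}\ge\frac{g(x')}{g(x)}\prod_jp_{k_j}\ge\frac12\prod_jp_{k_j}\ . \]
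The marking probabilities agree with those of Step 1, and $p_{z_1-z_2}\asymp K^{-1-\alpha}$. The marked path determines $l$ and both pieces, since only one of its jumps exceeds $K/2$. So for each $l$ we have constructed a set of marked paths of probability at least $cK^{-1-\alpha}$, and these sets are disjoint. Let $C_\nu^0$ be their union over $l\le m/L$, and $C_\nu^1$ their union over $l\ge\nu-m/L$. Both have probability at least $\pi_0=c\,mL^{-1}K^{-1-\alpha}$. On $C_\nu^0$ we have $j_*=o(m)$, and on $C_\nu^1$ we have $\tau-j_*=o(m)$.

\emph{Step 3: cancellation.} Let $\Sigma^\circ$ and $Q_j^\circ$ be formed like $\Sigma$ and $Q_j$, but from the sequence $x-\gamma j$, $j\le m/\gamma$. For a path satisfying \eqref{shape} we have $\tau=(m-K)/\gamma+o(K)$, $Q_j-Q_j^\circ=O(Km/n^2)$ and $Q_j=y/x+o(1)$. Moreover $\omega(x')=0$, and $\omega'=\beta x^{-\alpha}(1+o(1))$ on $[x',x]$. Hence
\[ \Sigma-\Sigma^\circ=-n^{\alpha-1}\,\frac yx\,\beta x^{-\alpha}K(\tau-j_*)+o(Km/n)\ . \]
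By the choice of $K$, the phase $\vartheta(\Sigma-\Sigma^\circ)$ equals $-\pi+o(1)$ on $C_\nu^0$ and $o(1)$ on $C_\nu^1$. For each $\nu$ as in \eqref{nu}, the corresponding summand in \eqref{reduce} is therefore at most $\PP(C,\,\mathcal N=\nu)-\pi_0$. There are at least $K/L$ such $\nu$, and $\pi_0K/L\asymp L^{-2-2\alpha}$. Since $\alpha<2$, this proves \eqref{window}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ld}]
Put $R=z_n/(\beta\delta)$. The event in question is $\{Z_n\le-R\}$, and we have $R\to\infty$ and $\delta\lesssim1/R$. Let $\phi$ be a smooth function decreasing from $1$ to $0$, with $\phi'$ supported in $[-1-\varepsilon,-1]$ or in $[-1,-1+\varepsilon]$. The two resulting functions $h(x)=\phi(x/R)$ enclose the indicator of $(-\infty,-R]$.

The last two terms of $\mathcal E_n(h)$ are $o(R^{-\alpha})$ by \eqref{interp}. So the second assertion of Lemma \ref{smooth} gives
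\[ \E h(Z_n)=\int_0^\infty|\phi'(-u)|\,\PP(S\le-Ru)\,du+\delta^\alpha\,\E\int_0^\infty\phi'(S/R-u)T_1(z_nu)\,du+o(R^{-\alpha})\ . \]
In the first integral $\PP(S\le-Ru)\sim\delta^\alpha T_0(z_nu)$. For the second fix $s\in(\alpha-1,1)$. Then $T_1(z)\lesssim z^{-s}$, so $\delta^\alpha T_1(z_nu)\lesssim R^{-\alpha}u^{-s}$. The integral $\int_0^\infty|\phi'(t-u)-\phi'(-u)|u^{-s}du$ is bounded in $t$ and tends to $0$ as $t\to0$. We may therefore drop $S/R$ at a cost of $o(R^{-\alpha})$, and obtain
\[ \E h(Z_n)=n^{1-\alpha}\int_0^\infty|\phi'(-u)|\,T(z_nu)\,du+o(R^{-\alpha})\ . \]
The function $z^\alpha T(z)$ extends to a positive continuous function on $[0,1)$. Hence $n^{1-\alpha}T(z_n)\asymp R^{-\alpha}$, and letting $\varepsilon\to0$ proves the first claim. The second follows because $T(z)/T_0(z)$ is continuous, is less than $1$ for $z>0$, and tends to $1$ as $z\to0$.
\end{proof}

\end{document}
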